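\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,xspace}
\usepackage[square]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}

\newcommand{\map}{$\mathsf{MP}$\xspace}
\newcommand{\msp}{$\frac{1}{3}\text{--}\mathsf{MSP}$\xspace}
\newcommand{\A}{\mathcal{A}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{A Short Proof that the Maximum Payment Rule is\\
Approximately Fair and Population Consistent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The maximum payment rule (\map) divides a budget by letting voters spend equal
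shares greedily on candidates they approve. Aziz, Lederer, Lu, Suzuki, and
Vollen proved that it is monotonic and ranked population consistent, and that
its approximation ratio is exactly $2$ for average fair share (AFS) and
$\Theta(\log n)$ for the core. We give a short, self-contained proof of this
theorem. All four guarantees are derived from one inequality about a single
round of the rule, and both lower bounds are read off one family of profiles.
As complements, we show that the ratio for the core is $(1-o(1))\ln n$, and we
reprove the characterization of the fairest sequential payment rule by an
argument about two voters at a time.
\end{abstract}

\textbf{JEL Classification code:} D7

\section{Introduction}

Imagine a library that has a fixed sum for new books and asks its readers which
subjects they care about. One way to proceed is to hand every reader an equal
part of the money. The subject with the most supporters then collects their
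parts, these readers leave, and the process is repeated with the others. This
procedure is the \emph{maximum payment rule} (\map), and the task it solves is
known as approval-based budget division.

What can the library promise if it uses this rule? The main theorem of
\citet[Theorem~4.2]{ALL24} gives a precise answer. A subject never loses money
by gaining a supporter (\emph{monotonicity}). If two branches of the library
rank their top subjects alike, then pooling their readers gives each of these
subjects an intermediate share (\emph{ranked population consistency}). Finally,
with $n$ readers, the outcome is within a factor of $2$ of \emph{average fair
share} (AFS) and within a factor of $O(\log n)$ of the \emph{core}, and neither
factor can be improved. The proof of this theorem is considerably more involved
than the rule, and our aim is to close this gap.

\paragraph{Contributions}
We prove the whole theorem, including both tightness claims, without relying on
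any earlier result. Our starting point is that the current score of an
unselected candidate is at most the payment collected in the current round, and
at least the payment this candidate will collect in the end. Monotonicity and
ranked population consistency follow quickly. The same observation shows that
the $j$-th poorest member of a group with a common candidate has utility at
least $j/n$. Adding these bounds gives AFS, and adding their reciprocals gives
the core.

The largest saving is in the lower bounds. The original proof uses two
constructions, and the one for the core needs a binary hierarchy of ballots, a
favorable tie-breaking order, and a level-by-level computation of the outcome.
We use a single family in which the voters form disjoint clubs and every voter
pays for the candidate of his own club. The outcome can be verified in three
sentences and does not depend on tie-breaking. Table~\ref{tab:comparison}
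compares the two proofs.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Claim & \citet{ALL24} & This paper\\
\midrule
Monotonicity, consistency & comparison of runs & same idea, shortened by \eqref{eq:round}\\
$2$-AFS & double sum over rounds & sum of \eqref{eq:voter}\\
Core, upper bound & via AFS and proportional fairness & sum of reciprocals of \eqref{eq:voter}\\
AFS, lower bound & first family of profiles & club profiles\\
Core, lower bound & second family, uses tie-breaking & the same club profiles\\
\bottomrule
\end{tabular}
\caption{The steps of the two proofs. The upper bound for the core is
$2(1+\ln n)$ in the original proof and $1+\ln n$ here.}
\label{tab:comparison}
\end{table}

We add two complements, whose proofs are in the appendix and are not needed for
the main theorem. Firstly, a variant of the club profiles shows that the ratio
for the core is $\ln n-O(\ln\ln n)$, which settles the leading constant.
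Secondly, we give a short proof of the most technical result of \citet{ALL24},
which identifies the fairest rule in a class that contains \map.

\paragraph{Related Work}
The model is due to \citet{BMS05}, and the two fairness notions were studied in
it by \citet{ABM20}. The rule itself was proposed by \citet{SG19}. Under the
name majoritarian portioning, \citet{BGP24} used it to build apportionment
methods with extended justified representation. More recently, \citet{GY26}
identified it as the portioning analogue of the method of equal shares, and
\citet{ALV26} measured its manipulability.

The closest work is of course that of \citet{ALL24}. Theorems~\ref{thm:main}
and~\ref{thm:spr} are their results, and our arguments for monotonicity and
consistency are condensed versions of theirs. Bounding the core through a sum
of reciprocal utilities is the proportional fairness technique that they take
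from \citet{EKPS24}; we carry out this one-line computation directly.

Our other source is the literature on set cover, since \map is the greedy set
cover algorithm with voters as elements and candidates as sets.
Inequality~\eqref{eq:voter} is the standard estimate behind the harmonic
guarantee of this algorithm \citep{Joh74,Lov75,Chv79}.
\citet[Lemma~1]{CD08} state it explicitly and sum arbitrary powers of it, which
includes both of our sums. The club profiles are modeled on the classical
layered examples for greedy covering, which go back to \citet{Joh74}. The
additional difficulty here is that a core deviation must benefit \emph{every}
member of a coalition by a logarithmic factor. To our knowledge, the profiles
achieving this, Proposition~\ref{prop:sharp}, and the two-voter argument in the
appendix are new.

\section{Model and Axioms}

We write $[t]=\{1,\dots,t\}$ and $H_t=1+\frac12+\dots+\frac1t$, so that
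$\ln(t+1)\le H_t\le 1+\ln t$. There is a set $N$ of $n$ voters and a finite set
$C$ of candidates. A \emph{profile} $\A=(A_i)_{i\in N}$ lists a non-empty ballot
$A_i\subseteq C$ of approved candidates for each voter. The union of two
profiles with the same candidates and disjoint voters is written $\A+\A'$.

A \emph{distribution} is a function $p:C\to[0,1]$ whose values, called
\emph{shares}, add up to $1$. It gives voter $i$ the utility
$u_i(p)=\sum_{x\in A_i}p(x)$. A \emph{rule} $f$ assigns a distribution $f(\A)$ to
each profile, and $f(\A,x)$ denotes the share of $x$ in it. The following axioms
are those of \citet{ALL24}.

\subsection{Monotonicity}

\begin{definition}[Monotonicity]
A rule $f$ is \emph{monotonic} if $f(\A',x)\ge f(\A,x)$ whenever $\A'$ arises
from $\A$ by adding $x$ to one ballot.
\end{definition}

\subsection{Population Consistency}

Two distributions $p$ and $p'$ \emph{agree down to} a candidate $z$ if the sets
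$\{x: p(x)\ge p(z)\}$ and $\{x:p'(x)\ge p'(z)\}$ are equal and, for all $x,y$ in
this set, $p(x)\ge p(y)$ holds exactly when $p'(x)\ge p'(y)$.

\begin{definition}[Ranked population consistency (RPC)]
A rule $f$ satisfies \emph{RPC} if $f(\A+\A',z)$ lies weakly between $f(\A,z)$
and $f(\A',z)$ whenever $\A$ and $\A'$ have disjoint voters and $f(\A)$ and
$f(\A')$ agree down to $z$.
\end{definition}

\subsection{Fairness}

Both fairness axioms regard a non-empty group $S\subseteq N$ as entitled to the
fraction $|S|/n$ of the budget, and both are relaxed by a factor $\alpha\ge1$.

\begin{definition}[$\alpha$-AFS]
A distribution $p$ satisfies \emph{$\alpha$-AFS} if
$\frac{\alpha}{|S|}\sum_{i\in S}u_i(p)\ge\frac{|S|}{n}$ for every group $S$ whose
members approve a common candidate.
\end{definition}

\begin{definition}[$\alpha$-core]
A distribution $p$ satisfies \emph{$\alpha$-core} if there are no group $S$ and
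distribution $q$ such that $\frac{|S|}{n}u_i(q)\ge\alpha\, u_i(p)$ for all
$i\in S$, with at least one strict inequality.
\end{definition}

A rule satisfies one of these axioms if its outcome does so for every profile.

\section{Maximum Payment Rule}\label{sec:mp}

Fix a linear \emph{priority order} on $C$. The rule \map selects all candidates,
one per round. A voter is \emph{active} as long as none of his approved
candidates has been selected, and the \emph{score} of an unselected candidate is
the number of active voters who approve it. Each round selects a candidate of
maximum score, with ties broken by priority. Its active supporters \emph{pay}
$1/n$ each, so its share is its score divided by $n$. Every voter pays exactly
once, and thus the shares form a distribution.

\begin{example}\label{ex:mp}
Consider seven voters with the ballots
\begin{gather*}
\{a,x_1,x_2\}\qquad\{a,x_3,x_4\}\qquad\{b,x_5,x_6\}\qquad\{b,x_7,x_8,x_9\}\\
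\{c,x_1,x_2,x_3\}\qquad\{c,x_4,x_5,x_6\}\qquad\{c,x_7,x_8,x_9\}.
\end{gather*}
Initially $c$ has score $3$ and all other candidates have score $2$, so $c$
receives $\frac37$. The score of each $x_j$ now drops to $1$, and $a$ and $b$
receive $\frac27$ each. This is the case $k=3$ of the profiles in Claim~3 below.
\end{example}

\begin{theorem}[\citealp{ALL24}]\label{thm:main}
For every priority order, \map has the following properties:
\begin{enumerate}[leftmargin=*,label=(\arabic*)]
\item It is monotonic.
\item It satisfies RPC.
\item It satisfies $2$-AFS and $H_n$-core. Both bounds are tight: \map fails
$\alpha$-AFS for every $\alpha<2$ and, for every $n\ge8$, it fails $\alpha$-core
on some profile with $n$ voters for all $\alpha<\frac13\ln n-2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $p$ be the outcome for a profile $\A$. If a round selects $y$, and $x$ is
unselected at the start of this round and has score $s$, then
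\begin{equation}\label{eq:round}
n\,p(y)\;\ge\; s\;\ge\; n\,p(x),\tag{$*$}
\end{equation}
because $y$ has maximum score and because scores never increase.

\step{Monotonicity:}
Add $x$ to one ballot, and call the new profile $\A'$ and its outcome $p'$. Until
$x$ is selected, this change affects only the score of $x$, and it can only
raise it. A candidate other than $x$ that wins a round for $\A'$ therefore wins
the same round for $\A$. So the two runs coincide before the round in which $x$
is selected for $\A'$. If $s$ and $s'$ are the two scores of $x$ in this round,
then $n\,p'(x)=s'\ge s\ge n\,p(x)$ by \eqref{eq:round}.

\step{Ranked population consistency:}
If $y$ is selected before $x$, then $p(y)\ge p(x)$ by \eqref{eq:round}. If
moreover $p(y)=p(x)$, then \eqref{eq:round} shows that the two were tied when $y$
was selected, so $y$ has higher priority. Hence, \map selects the candidates by
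decreasing share, with ties broken by priority.

Now let $\A$ and $\A'$ have $n$ and $n'$ voters, and suppose that their outcomes
$p$ and $p'$ agree down to $z$. By the previous paragraph, their runs coincide
up to and including the selection of $z$. Scores in $\A+\A'$ are sums of scores
in $\A$ and $\A'$. A candidate that wins a round in both profiles thus also wins
it in $\A+\A'$, as it is weakly ahead of all rivals and strictly ahead of those
with higher priority. By induction, the joint run makes the same selections
up to and including $z$. The share of $z$ is therefore the weighted average
$\frac{n\,p(z)+n'p'(z)}{n+n'}$.

\step{$2$-AFS and $\Theta(\log n)$-core:}
Let $i_1,\dots,i_r$ be any voters who approve a common candidate $x$, listed from
the last to pay to the first, with ties in any order. At the start of the round
in which $i_j$ pays, the voters $i_1,\dots,i_j$ are active, so $x$ is unselected
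and has score at least $j$. Applying \eqref{eq:round} to this round gives
\begin{equation}\label{eq:voter}
u_{i_j}(p)\;\ge\;\frac jn\qquad\text{for all }j\in[r].\tag{$**$}
\end{equation}

\step{Claim 1: \map satisfies $2$-AFS.}
By \eqref{eq:voter}, the average utility of these $r$ voters is at least
$\frac{r+1}{2n}$.

\step{Claim 2: \map satisfies $H_n$-core.}
All utilities are positive by \eqref{eq:voter}. If $S$ and $q$ violated
$H_n$-core, each term on the left below would be at least $H_n/|S|$, and one
would be larger. But \eqref{eq:voter} bounds each inner sum on the right by
$H_n$, so
\[
\sum_{i\in S}\frac{u_i(q)}{n\,u_i(p)}
=\sum_{x\in C}q(x)\sum_{i\in S:\,x\in A_i}\frac1{n\,u_i(p)}\le H_n .
\]

\step{Claim 3: Both bounds are tight.}
Fix $k\ge2$ and take $k^2$ \emph{common} candidates. The voters form rows
$j=2,\dots,k$, where row $j$ consists of $\lfloor k^2/j^2\rfloor$ disjoint
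\emph{clubs} of $j$ voters each. Every club has a further candidate of its own,
approved by exactly its members. Row $j$ has at most $k^2/j$ voters, so we can
partition the common candidates among them such that each voter gets at least
$j$. Every voter approves his part. Thus, each common candidate has exactly one
supporter in each row.

We claim that every voter pays for the candidate of his club. As long as only
club candidates have been selected, each club is entirely active or entirely
inactive. If $j$ is the largest size of an active club, its candidate has score
$j$, whereas a common candidate has score at most $j-1$. So the next selection
is again a club candidate. Consequently, \emph{every voter in row $j$ has utility
exactly $j/n$.}

For AFS, take the $k-1$ supporters of a common candidate. Their average utility
is $\frac{k+2}{2n}$, so $\alpha$-AFS requires $\alpha\ge\frac{2(k-1)}{k+2}$, which
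tends to $2$.

For the core, let $q$ be uniform on the common candidates. A voter in row $j$
gets at least $j/k^2$ from $q$, so $q$ multiplies the utility of every voter by
at least
\[
\frac n{k^2}=\frac1{k^2}\sum_{j=2}^k j\Big\lfloor\frac{k^2}{j^2}\Big\rfloor
\ge\sum_{j=2}^k\Big(\frac1j-\frac j{k^2}\Big)\ge H_k-2 .
\]
Since $n\le k^3$, the group of all voters violates $\alpha$-core for every
$\alpha<\frac13\ln n-2$. To reach any prescribed number $n^*\ge8$ of voters, take
$k=\lfloor\sqrt[3]{n^*}\rfloor$, so that $H_k\ge\frac13\ln n^*$, and add voters who
approve only one new candidate. This scales the entitlement and the utilities of
the original voters by the same factor, so their violation persists.
\end{proof}

\begin{remark}
The proof of Claim~2 allows $H_d$ in place of $H_n$ if no candidate has more than
$d$ supporters. The club profiles have $d=k$, so this bound is optimal up to an
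additive $2$. As $q$ benefits all voters of these profiles, they also recover the
observation of \citet{ALL24} that \map can be inefficient by a factor of
$\Omega(\log n)$.
\end{remark}

A sparser choice of club sizes removes the factor $\frac13$ from the lower bound.
We prove this in the appendix.

\begin{proposition}\label{prop:sharp}
Let $\rho(n)$ be the infimum of all $\alpha$ such that \map satisfies
$\alpha$-core on all profiles with $n$ voters. Then
$\ln n-2\ln\ln n-O(1)\le\rho(n)\le 1+\ln n$.
\end{proposition}

\section{Sequential Payment Rules}\label{sec:spr}

\citet{ALL24} also consider rules in which voters pay in installments. A
\emph{sequential payment rule} is given by numbers
$\pi(t,1)\ge\dots\ge\pi(t,t)\ge0$ with sum $1$, for each ballot size $t$. A voter
$i$ \emph{pays} in every round that selects a candidate from $A_i$. After $a$
payments, he \emph{offers} $\pi(|A_i|,a+1)$ to each of his unselected approved
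candidates, and the score of a candidate is the sum of its offers. Selections
and shares are determined by the scores as before, and \map is the case
$\pi(t,1)=1$.

Scores still never increase and still add up over disjoint profiles. Hence,
\eqref{eq:round} and our proof of RPC hold verbatim for all these rules. It is
the analysis of AFS that needs a further idea. Let
\[
\alpha_t=\sum_{r=0}^{t-1}3^{-r}=\tfrac32(1-3^{-t}),
\]
and let \msp be the rule with $\pi(t,r)=3^{1-r}/\alpha_t$. A rule satisfies
$\alpha$-AFS \emph{for ballot size $t$} if it does so on all profiles whose
ballots contain at most $t$ candidates.

\begin{theorem}[{\citealp[Theorem~5.2]{ALL24}}]\label{thm:spr}
The following holds for sequential payment rules:
\begin{enumerate}[leftmargin=*,label=(\arabic*)]
\item If such a rule satisfies $\alpha$-AFS for ballot size $t$, then
$\alpha\ge\alpha_t$.
\item Exactly one such rule, \msp, satisfies $\alpha_t$-AFS for ballot size $t$
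for every $t$.
\end{enumerate}
\end{theorem}

For the guarantee in (2), the original proof balances the numbers of payments
within a group and then evaluates geometric sums for full and partial passes
through the group. In the appendix, we instead split the total utility into one
term per pair of voters. The constant $\frac13$ then appears as the solution of
$1+\gamma+2\gamma=2$. For the remaining claims, we keep the profiles and
inequalities of \citet[Proposition~A.1]{ALL24}, but we avoid fractional profiles
and solve the inequalities by a single recurrence.

\section{Conclusion}

The guarantees of \map all stem from one property of a greedy round, and one
family of profiles shows that both fairness bounds are tight. The connection to
set cover also leaves a natural question. \citet{Sla97} showed that the ratio of
greedy set cover is $\ln n-\ln\ln n+\Theta(1)$, and it would be interesting to
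determine the second-order term of $\rho(n)$ with similar precision.

\appendix

\section{Omitted Proofs From Sections~\ref{sec:mp} and~\ref{sec:spr}}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
The upper bound is part of Theorem~\ref{thm:main}. For the lower bound, let $n$
be large, $M=\lfloor n/H_n\rfloor$, and $k=\lceil\ln M\rceil$. For each
$t=k,\dots,M$, form one club of $w_t=\lfloor M/t\rfloor$ voters with a candidate
of its own. This uses $n_0\le MH_M\le n$ voters. As in Claim~3 of
Theorem~\ref{thm:main}, the remaining voters approve only one new candidate and
can be ignored.

Place $L=M+w_k$ common candidates on a circle, and give them lower priority than
the club candidates. Go through the voters club by club, in order of increasing
$t$, and let each member of club $t$ approve the next $w_t$ candidates on the
circle.

Suppose that only club candidates have been selected, and let $t$ be the
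smallest index of an active club. The approvals that clubs $t,\dots,M$ give to
common candidates form a walk around the circle of length
\[
\sum_{s=t}^M w_s^2\le w_t^2+\sum_{s=t+1}^M\frac{M^2}{s(s-1)}
=w_t^2+M\Big(\frac Mt-1\Big)\le w_t^2+Mw_t\le Lw_t .
\]
Each common candidate thus has score at most $w_t$, and the next selection is
again a club candidate. It follows that the members of club $t$ have utility
$w_t/n$. The uniform distribution on the common candidates gives them $w_t/L$,
so the group of all $n_0$ club members shows that $\rho(n)\ge n_0/L$. Finally,
$n_0\ge M(\ln(M/k)-1)$ and $L\le M(1+1/k)$. Using $k\ge\ln M$, we obtain
\[
\frac{n_0}{L}\ge\Big(\ln\frac Mk-1\Big)\Big(1-\frac1k\Big)
\ge\ln\frac Mk-2=\ln n-2\ln\ln n-O(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spr}]
We first prove the guarantee for \msp and then show that no other rule matches
it.

\step{Claim 1: \msp satisfies $\alpha_t$-AFS for ballot size $t$.}
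Let $p$ be the outcome, and let all members of $S$ approve $x$. We consider only
the rounds up to and including the one that selects $x$. In such a round, a voter
$j\in S$ with $a_j$ earlier payments offers $x$ at least $3^{-a_j}/\alpha_t$. For
$i,j\in S$, let $c_{ij}$ be the sum of $3^{-a_j}$ over the rounds in which $i$
pays. Applying \eqref{eq:round} to each of these rounds yields
\[
n\,\alpha_t\,u_i(p)\ge\sum_{j\in S}c_{ij}.
\]
We need $n\alpha_t\sum_{i\in S}u_i(p)\ge|S|^2$. The first payment of $i$ shows
that $c_{ii}\ge1$, so it suffices to prove $c_{ij}+c_{ji}\ge2$ for $i\ne j$.

Record who pays in each round in which $i$ or $j$ pays. This gives a sequence of
non-empty subsets of $\{i,j\}$ that ends with $\{i,j\}$. Each payment contributes
$3^{-a}$ to $c_{ij}+c_{ji}$, where $a$ is the number of earlier payments of the
\emph{other} voter. We show by induction on the length that every such sequence
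has a total of at least $2$.

If the first entry is $\{i,j\}$, it contributes $2$. Otherwise, by symmetry, it
is $\{i\}$ and contributes $1$. If the second entry contains $i$, it contributes
at least another $1$. If not, it is $\{j\}$ and contributes $\frac13$. In this case, both
voters have paid once, so the rest is a shorter sequence of the same kind with
all contributions scaled by $\frac13$. The total is then at least
$1+\frac13+\frac23=2$.

\step{Claim 2: If a sequential payment rule satisfies $\alpha$-AFS for ballot
size $t$, then $\alpha\ge\alpha_t$, and equality forces
$\pi(t,r)=3^{1-r}/\alpha_t$ for all $r\in[t]$.}
Write $\pi_r=\pi(t,r)$ and $P_z=\pi_1+\dots+\pi_z$, with $P_0=0$. Fix $z\in[t]$ and
a large $\ell$. Each voter $i$ in $S=[\ell]$ approves a shared candidate $x$ and
$t-1$ candidates $y_{1,i},\dots,y_{t-1,i}$ of his own. For all $r<z$ and $i\in S$,
we add $\lfloor K_{r,i}\rfloor+1$ voters who approve only $y_{r,i}$, where
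\[
K_{r,i}=(\ell-i+1)\pi_r+(i-1)\pi_{r+1}.
\]
The number of voters is thus
$n=\frac{\ell^2}{2}\sum_{r<z}(\pi_r+\pi_{r+1})+O(\ell)$. Let $p$ be the outcome.

Candidate $x$ cannot be selected while some $y_{r,i}$ with $r<z$ is unselected.
Indeed, take the lexicographically first such pair $(r,i)$. Then $i-1$ members of
$S$ have paid at least $r$ times and the others at least $r-1$ times. The score
of $x$ is therefore at most $K_{r,i}$, which is less than the score of $y_{r,i}$.

So all members of $S$ have paid at least $z-1$ times when $x$ is selected, and
$n\,p(x)\le\ell\pi_z$. Every other candidate has only one supporter in $S$. Hence,
$\alpha$-AFS implies
\[
\frac{\ell^2}{\alpha}\le n\sum_{i\in S}u_i(p)\le n\,(\ell\,p(x)+1)\le\ell^2\pi_z+n .
\]
Dividing by $\ell^2/2$ and letting $\ell\to\infty$, we get
\[
\frac2\alpha\le2\pi_z+\sum_{r<z}(\pi_r+\pi_{r+1})=3P_z-P_{z-1}-\pi_1 .
\]
For $z=1$, this says $\pi_1\ge1/\alpha$. Substituting back gives
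$P_z\ge\frac1\alpha+\frac13P_{z-1}$ for all $z\in[t]$. Since
$\alpha_z=1+\frac13\alpha_{z-1}$ with $\alpha_0=0$, the differences
$D_z=P_z-\alpha_z/\alpha$ satisfy $D_0=0$ and $D_z\ge\frac13D_{z-1}$. They are thus
non-negative, and $D_t=1-\alpha_t/\alpha\ge0$ means that $\alpha\ge\alpha_t$. If
$\alpha=\alpha_t$, then $D_t=0$, which forces all $D_z$ to be $0$. Therefore,
$\pi_z=(\alpha_z-\alpha_{z-1})/\alpha_t=3^{1-z}/\alpha_t$.
\end{proof}

\end{document}
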